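\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta,urlcolor=black]{hyperref}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\supp{\operatorname{supp}}
\def\ord{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Discreteness of optimal measures for $p$-frame energies]{Discreteness of optimal measures for $p$-frame energies on spheres}
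\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension and for every irrational $p>0$, all probability measures minimizing the $p$-frame energy on the sphere $\S^{d-1}$ are finitely supported. Outside an explicit discrete set of rational exponents, the number of atoms is bounded locally uniformly in $p$, and the same is true in complex and quaternionic projective spaces. The proof shows that an infinite set on which the kernel is positive definite extends to a complex analytic set, which can then be continued by steps of fixed size. We also obtain finite support for $2<p\le 3$ in all dimensions and for all non-integer $p$ on $\S^2$, and we show that the $600$-cell is the only minimizer on $\mathbb{RP}^3$ for $8<p<10$. The discreteness conjecture of Bilyk, Glazyrin, Matzke, Park and Vlasiuk is thereby reduced to rational $p>3$ with denominator at most $d-2$, where it remains open.
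\end{abstract}

\maketitle

\section{Introduction}

Mass which is free to spread over a sphere often prefers to gather at finitely many points. Such clustering is seen in many models with pairwise interactions, but proofs of it are scarce. Usually one either identifies the optimal configuration by linear programming, in the manner of Cohn and Kumar \cite{CK}, or exploits very weak repulsion at short range \cite{Bjorck,CFP}. In this paper we prove clustering for a family of energies whose optimal configurations are unknown and whose short-range repulsion is too strong for the second approach.

Let $\P(\S^{d-1})$ denote the set of Borel probability measures on the unit sphere of $\R^d$. For $p>0$, the \emph{$p$-frame energy} of $\mu\in\P(\S^{d-1})$ is
\begin{equation}\label{eq:energy}
I_p(\mu)=\int_{\S^{d-1}}\int_{\S^{d-1}}|\langle x,y\rangle|^p\,d\mu(x)\,d\mu(y).
\end{equation}
Since the kernel depends only on the lines spanned by $x$ and $y$, the energy is also defined on the projective spaces $\F\mathbb P^{d-1}$, where $\F=\R$, $\C$ or $\mathbb H$.

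For even integers $p$ the minimizers are plentiful. They include the surface measure $\sigma$ and all projective $p/2$-designs \cite{Sid,Welch}, which for $p=2$ are the unit norm tight frames \cite{BF}. For $0<p<2$, on the other hand, every minimizer is carried by an orthonormal basis and its antipodes \cite{EO}.

The main theorem of Bilyk, Glazyrin, Matzke, Park and Vlasiuk \cite{BGMPV} extends the latter result. A tight projective $M$-design, when there is one, minimizes $I_p$ for $2M-2\le p\le 2M$, and inside this interval all minimizers are tight designs. In addition, the $600$-cell minimizes $I_p$ on $\S^3$ for $8\le p\le10$. On the circle this describes the minimizers completely, but for $d\ge3$ and $M\ge2$ real tight designs are known only in dimensions $3,7,8,23$ and $24$. The same authors predicted that the discreteness of minimizers does not depend on the existence of such exceptional objects.

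\begin{conjecture}[\cite{BGMPV,BGMPV2}]\label{conj}
For $d\ge2$ and $p\in(0,\infty)\setminus2\N$, every minimizer of $I_p$ has finite support.
\end{conjecture}

It was shown in \cite{BGMPV2} that the support has empty interior. The strongest result since then is due to Park \cite{Park} (see also the earlier work cited there) and concerns rational exponents $p=a/b$, written in lowest terms. For such $p$ \emph{some} minimizer is finitely supported, and if $b\ge d$, then \emph{every} minimizer is. Park's bounds on the number of atoms are explicit, but they grow with $a$ and do not pass to irrational limits. For irrational $p$, the results of \cite{Park} need an additional hypothesis: that the kernel has finite rank on the support, or that the support is semialgebraic or confined to a semialgebraic curve.

Our main result needs no such hypothesis. For $m\in\N$, let
\[
\Q_m=\{a/b:\ a,b\in\N,\ b\le m\}.
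\]
This set has finitely many points in each bounded interval.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $p>0$, and let $\mu$ minimize $I_p$ over $\P(\S^{d-1})$.
\begin{enumerate}[(i)]
\item\label{m1} If $p\notin\Q_{d-1}$, in particular if $p$ is irrational, then $\supp\mu$ is finite. Moreover, for each compact set $J\subset(0,\infty)\setminus\Q_{d-1}$ there is a number $N(d,J)$ such that $|\supp\mu|\le N(d,J)$ whenever $p\in J$.
\item\label{m2} If $d\ge3$ and $p$ is rational with reduced denominator $d-1$, then $\supp\mu$ is finite.
\item\label{m3} If $2<p\le3$, then $\supp\mu$ is finite.
\item\label{m4} For every $p\notin2\N$, the set $\supp\mu$ lies in the zero set of a nonzero homogeneous polynomial. In particular, its Hausdorff dimension is at most $d-2$.
\end{enumerate}
\end{theorem}

Thus in each dimension Conjecture \ref{conj} holds outside a discrete set of exponents, and on $\S^2$ it holds for all $p$ except possibly the odd integers $p\ge5$. We do not prove the conjecture in full: for rational $p>3$ with denominator at most $d-2$ we obtain only part \eqref{m4}. Part \eqref{m1} carries over to the other projective spaces.

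\begin{theorem}\label{t:proj}
Let $\F=\C$ or $\mathbb H$, let $d\ge2$, and put $n=d+\binom d2\dim_\R\F$. If $p/2\notin\Q_{n-1}$, then every minimizer of the $p$-frame energy on $\F\mathbb P^{d-1}$ has finite support, and the number of atoms is bounded locally uniformly in $p$.
\end{theorem}

We also supply the uniqueness statement which is missing from the main theorem of \cite{BGMPV} and is posed there as a question.

\begin{theorem}\label{t:600}
For $8<p<10$, the uniform measure on the $60$ axes of the $600$-cell is, up to isometry, the only minimizer of the $p$-frame energy on $\mathbb{RP}^3$.
\end{theorem}

Together with Park's existence theorem, Theorem \ref{t:main} has the following consequence, which holds for all exponents.

\begin{corollary}\label{c:discrete}
For all $d\ge2$ and $p>0$, the energy $I_p$ has a finitely supported minimizer. If such a minimizer has $M$ atoms, then for every $N\in\N$
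\[
0\le\min_{x_1,\dots,x_N\in\S^{d-1}}\frac1{N^2}\sum_{i,j=1}^N|\langle x_i,x_j\rangle|^p-\min_{\mu\in\P(\S^{d-1})}I_p(\mu)\le\frac{M^2}{N^2}.
\]
\end{corollary}

Part \eqref{m1} of Theorem \ref{t:main} follows from the more general Theorem \ref{t:positive}, which states that the kernel $|\langle x,y\rangle|^p$ can be positive definite on an infinite subset of $\S^{d-1}$ only if $p\in\Q_{d-1}$. For vectors in the plane, statements of this kind belong to the theory of fractional Hadamard powers \cite{FH,Jain}.

The obstruction is the branching of $t^p$ at $t=0$. One continues the kernel analytically until it reaches a pair of orthogonal vectors. Continuation of positive definite kernels goes back to Calabi \cite{Calabi}, and Park \cite{Park} used it for this purpose on algebraic curves, which are globally defined from the start. For irrational $p$ no algebraic curve is available, and an analytic germ could have a natural boundary. The new point is that positivity itself excludes this: a positive definite germ extends to a closed analytic subset of a ball of \emph{fixed} radius. The proof of this fact is an instance of the ``lurking isometry'' argument of interpolation theory \cite{AM}. The maximum principle then drives the continuation towards a hyperplane, and an induction on the dimension finishes the proof.

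Section \ref{s:prelim} contains the extension lemma and other preliminary material. In Section \ref{s:finite} we prove Theorem \ref{t:positive} and derive its consequences. Section \ref{s:small} treats rational exponents with small denominators, for which positive definiteness alone is not enough. The $600$-cell is the subject of Section \ref{s:600}, and Section \ref{s:remarks} discusses what is left open.

\section{Minimizing measures and positive sets}\label{s:prelim}

\subsection{Potentials of minimizers}
A Hermitian kernel $K$ is called \emph{positive definite} on a set $A$ if $\sum_{i,j}\alpha_i\overline{\alpha_j}K(x_i,x_j)\ge0$ for all finite collections $x_i\in A$, $\alpha_i\in\C$. The following lemma is standard; see \cite{Bjorck,BGMPV2}, or \cite[Lemma 2.1]{Park} for arbitrary compact sets.

\begin{lemma}\label{l:min}
Let $Y\subset\S^{d-1}$ be compact, and let $\mu$ minimize $I_p$ among probability measures on $Y$. Put $S=\supp\mu$ and $c=I_p(\mu)>0$. Then $\int|\langle x,y\rangle|^p\,d\mu(y)\ge c$ for $x\in Y$, with equality for $x\in S$, and the kernel $|\langle x,y\rangle|^p$ is positive definite on $S$.
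\end{lemma}

When $Y=\S^{d-1}$, the homogeneous function
\begin{equation}\label{eq:ell}
\ell(x)=\int|\langle x,y\rangle|^p\,d\mu(y)-c\,|x|^p
\end{equation}
is therefore nonnegative on $\R^d$ and vanishes on all multiples of points of $S$. For $p>2$ it is of class $C^2$, and the equation $\nabla\ell=0$ on $S$ reads
\begin{equation}\label{eq:grad}
\int|\langle x,y\rangle|^{p-2}\langle x,y\rangle\,y\,d\mu(y)=c\,x,\qquad x\in S.
\end{equation}

\subsection{Positive sets}\label{ss:charts}
We equip $\C^n$ with the product $\langle x,y\rangle=\sum x_i\overline{y_i}$. For a unit vector $z\in\C^n$, let
\[
B_z=\{z+u:\ u\in z^\perp,\ |u|<1\}.
\]
This is a ball of complex dimension $n-1$ with center $z$. For $x=z+u$ and $y=z+v$ in $B_z$, the number $\langle x,y\rangle=1+\langle u,v\rangle$ has positive real part. Using the principal branch, we set
\[
K_p(x,y)=\langle x,y\rangle^p=\sum_{k\ge0}\binom pk\langle u,v\rangle^k .
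\]

\begin{definition}
A set $A\subset B_z$ is \emph{positive} (for the exponent $p$) if $K_p$ is positive definite on $A$. A function $g:A\to\C$ is \emph{dominated} on $A$ if $K_p(x,y)-g(x)\overline{g(y)}$ is positive definite on $A$.
\end{definition}

A set which carries a dominated function is positive. If $|\langle x,y\rangle|^p$ is positive definite on $S\subset\S^{n-1}$ and $z\in\S^{n-1}$, then the central projection
\begin{equation}\label{eq:central}
A=\big\{x/\langle x,z\rangle:\ x\in S,\ \langle x,z\rangle>1/\sqrt2\big\}
\end{equation}
is a positive subset of $B_z$.

These notions are locally independent of the center. Indeed, let $w\in B_z$, $z'=w/|w|$ and $\rho(x)=\langle x,z'\rangle$. The map $x\mapsto x'=x/\rho(x)$ sends a neighborhood of $w$ in $B_z$ biholomorphically onto a neighborhood of $z'$ in $B_{z'}$. For $x,y$ close to $w$, the numbers $\rho(x)$, $\rho(y)$ and $\langle x,y\rangle$ have small arguments, so that
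\begin{equation}\label{eq:recenter}
K_p(x,y)=\rho(x)^p\,\overline{\rho(y)^p}\,K_p(x',y').
\end{equation}
Hence a small positive set near $w$ is mapped to a positive set, and a dominated function $g$ gives the dominated function $g'(x')=g(x)/\rho(x)^p$. If $|g|=|\lambda|^p$ for a linear form $\lambda$ on $\C^n$, then also $|g'|=|\lambda|^p$.

\subsection{Extension to analytic sets}
An analytic subset of a ball $B$ is always understood to be closed in $B$. We use the following classical facts, for which we refer to \cite{Chirka}.
\begin{enumerate}[({A}1)]
\item The common zeros of any family of holomorphic functions on $B$ form an analytic set. An analytic set is a locally finite union of irreducible ones, and it has positive dimension at each of its non-isolated points.
\item Let $W\subset B$ be irreducible, and let $\lambda$ be holomorphic on $B$ and not identically zero on $W$. Then the regular points of $W$ at which $\lambda\ne0$ form a connected manifold, dense in $W$. For each $w\in W$ there is a holomorphic map $\gamma$ from a disc to $W$ with $\gamma(0)=w$ and $\lambda\circ\gamma\not\equiv0$.
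\item (Maximum principle.) Let $W$ be an irreducible analytic subset of $B_z$ of positive dimension which contains $z$, and let $G$ be holomorphic near $W$. Then for each $0<r<1$ there is $w\in W$ with $|w-z|=r$ and $|G(w)|\ge|G(z)|$.
\item (Rouch\'e's theorem.) Let $\psi$ be a holomorphic map from a neighborhood of $0\in\C^k$ to $\C^k$, with an isolated zero of multiplicity $\nu$ at $0$. If holomorphic maps $\psi_j$ converge to $\psi$ locally uniformly, then in some fixed ball around $0$ all but finitely many $\psi_j$ have at most $\nu$ zeros.
\end{enumerate}

We separate the positive and negative terms in the expansion of $K_p$. Let $\H_+$ and $\H_-$ be the Hilbert direct sums of the spaces $(z^\perp)^{\otimes k}$ over those $k$ for which $\binom pk>0$ and $\binom pk<0$, respectively. Define $\phi_\pm:B_z\to\H_\pm$ by
\[
\phi_\pm(z+u)=\Big(\big|\tbinom pk\big|^{1/2}u^{\otimes k}\Big)_{k}.
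\]
The binomial coefficients are bounded, so these maps are holomorphic on all of $B_z$, and
\begin{equation}\label{eq:split}
K_p(x,y)=\langle\phi_+(x),\phi_+(y)\rangle-\langle\phi_-(x),\phi_-(y)\rangle .
\end{equation}
For a linear contraction $T:\H_+\to\H_-$, put
\[
V(T)=\{x\in B_z:\ T\phi_+(x)=\phi_-(x)\}.
\]
This set is analytic by (A1) and positive by \eqref{eq:split}. The next lemma shows that every positive set lies in a set of this form.

\begin{lemma}\label{l:ext}
Let $g$ be dominated on $A\subset B_z$. Then there are a contraction $T:\H_+\to\H_-$ and a holomorphic function $G$ on $B_z$ such that $A\subset V(T)$, $G=g$ on $A$, and $G$ is dominated on $V(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the hypothesis says that for all finite collections $x_i\in A$, $\alpha_i\in\C$,
\begin{equation}\label{eq:contr}
\Big\|\sum\alpha_i\phi_-(x_i)\Big\|^2+\Big|\sum\alpha_ig(x_i)\Big|^2\le\Big\|\sum\alpha_i\phi_+(x_i)\Big\|^2 .
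\end{equation}
Therefore the assignment $\phi_+(x)\mapsto(\phi_-(x),g(x))$, $x\in A$, extends to a linear contraction from the closed span of $\phi_+(A)$ to $\H_-\oplus\C$. Extending it by zero on the orthogonal complement, we get a contraction $(T,T'):\H_+\to\H_-\oplus\C$. Put $G=T'\phi_+$. Then $A\subset V(T)$ and $G=g$ on $A$. Since $(T,T')$ is a contraction, \eqref{eq:contr} holds for all $x_i\in V(T)$ with $G$ in place of $g$.
\end{proof}

\section{Finiteness of positive sets}\label{s:finite}

\subsection{The general theorem and its consequences}
The goal of this section is the following statement, in which no minimization is involved.

\begin{theorem}\label{t:positive}
Let $n\ge2$, and let $J\subset(0,\infty)\setminus\Q_{n-1}$ be compact. There is a number $N(n,J)$ such that, if $p\in J$ and $|\langle x,y\rangle|^p$ is positive definite on $S\subset\S^{n-1}$, then $|S|\le N(n,J)$.
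\end{theorem}

\begin{example}\label{ex:veronese}
No exponent can be removed from the exceptional set. Let $p=a/b$ with $b\le n-1$. The unit vectors
\[
x(\theta)=\Big(\tbinom bj^{1/2}\cos^{b-j}\theta\,\sin^j\theta\Big)_{j=0}^b\in\R^{b+1}
\]
satisfy $\langle x(\theta),x(\theta')\rangle=\cos^b(\theta-\theta')$. On the arc $0\le\theta\le1$ the kernel therefore equals $\cos^a(\theta-\theta')$, which is positive definite.
\end{example}

We begin by deducing the results of the introduction which depend only on Theorem \ref{t:positive}.

\begin{proof}[Proof of part \eqref{m1} of Theorem \ref{t:main} and of Theorem \ref{t:proj}]
The first statement is immediate from Lemma \ref{l:min}. For the second, send the line through a unit vector $x\in\F^d$ to the orthogonal projection $\Pi_x$ onto it. The Hermitian $d\times d$ matrices over $\F$, with the product $\operatorname{Re}\operatorname{Tr}(AB)$, form a Euclidean space of dimension $n$, and $\langle\Pi_x,\Pi_y\rangle=|\langle x,y\rangle|^2$. Thus $\F\mathbb P^{d-1}$ becomes a compact subset of $\S^{n-1}$, on which we minimize $I_{p/2}$. Lemma \ref{l:min} and Theorem \ref{t:positive} apply.
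\end{proof}

\begin{proof}[Proof of Corollary \ref{c:discrete}]
A finitely supported minimizer $\mu=\sum_{i=1}^Mw_i\delta_{x_i}$ exists by Theorem \ref{t:main} if $p$ is irrational, and by \cite[Corollary 1.1]{Park} if $p$ is rational. Choose integers $n_i\ge0$ with $\sum n_i=N$ and $|n_i-Nw_i|\le1$, and let $\nu=\sum(n_i/N-w_i)\delta_{x_i}$. The potential of $\mu$ is constant on $\supp\mu$, and $\nu$ has total mass zero. Hence $I_p(\mu+\nu)=I_p(\mu)+I_p(\nu)\le I_p(\mu)+M^2/N^2$. The lower bound is trivial.
\end{proof}

The proof of Theorem \ref{t:positive} has three parts. We first show that a positive set cannot accumulate, treating irrational and rational $p$ separately, and then obtain the uniform bound by compactness.

\subsection{Irrational exponents}

\begin{proposition}\label{p:irr}
Let $p>0$ be irrational and $n\ge1$. Then no positive subset of a ball $B_z\subset\C^n$ accumulates at $z$.
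\end{proposition}

\begin{proof}
We argue by induction on $n$. For $n=1$ the ball is a single point. Assume that the statement holds in $\C^{n-1}$ and fails in $\C^n$. By Lemma \ref{l:ext} with $g=0$ and by (A1), some ball contains a positive analytic set of dimension at least one.

Let $m\ge1$ be the largest dimension of a positive, locally closed complex submanifold of any ball $B_z\subset\C^n$. Then every positive analytic subset of every such ball has dimension at most $m$. Take a positive submanifold $M_0$ of dimension $m$. After shrinking it and changing the center as in \eqref{eq:recenter}, we may assume that $z\in M_0\subset B_z$. We fix this $z$ and put $\lambda(x)=\langle x,z\rangle$.

Call a unit vector $x\in\C^n$ \emph{reachable} if $\lambda(x)\ne0$ and some neighborhood of $x$ in $B_x$ has an analytic subset $M\ni x$ of pure dimension $m$ which carries a dominated function $g$ with $|g|=|\lambda|^p$. The vector $z$ is reachable, with $M=M_0$ and $g=1$. Indeed, $\lambda=1$ and $K_p(\cdot,z)=1$ on $B_z$, so $K_p-1$ is the Schur complement of the entry $K_p(z,z)$ and is positive definite on $M_0$.

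\smallskip
\emph{Step 1. If $x$ is reachable, then there are an irreducible analytic set $W\subset B_x$ of dimension $m$ containing $x$, and a holomorphic function $G$ on $B_x$, such that $G$ is dominated on $W$ and}
\begin{equation}\label{eq:modulus}
|G|=|\lambda|^p\quad\text{on }W.
\end{equation}

Apply Lemma \ref{l:ext} to $M$ and $g$ to obtain $V=V(T)$ and $G$. An irreducible component of the germ of $M$ at $x$ lies in some irreducible component $W$ of $V$. Since $V$ is positive, $\dim W\le m$. Hence $\dim W=m$, and $M$ contains a nonempty open subset of the manifold $W^\circ$ of regular points of $W$ at which $\lambda\ne0$. The function $|G|^2-|\lambda|^{2p}$ is real analytic on $W^\circ$ and vanishes on this open subset. By (A2), the manifold $W^\circ$ is connected and dense in $W$, and \eqref{eq:modulus} follows.

\smallskip
\emph{Step 2. The form $\lambda$ has no zeros on $W$, and $w/|w|$ is reachable for every $w\in W$.}

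Suppose that $\lambda(w)=0$, and take a disc $\gamma$ through $w$ as in (A2). By \eqref{eq:modulus},
\[
\ord_0(G\circ\gamma)=p\cdot\ord_0(\lambda\circ\gamma).
\]
Both orders are positive integers, which is impossible for irrational $p$. The second assertion now follows by changing the center to $w/|w|$, as explained after \eqref{eq:recenter}.

\smallskip
\emph{Step 3. Passage to the hyperplane $z^\perp$.}

By Step 2 we may apply (A3) to $1/\lambda$. For every integer $k\ge2$ this gives a point $w_k(x)\in W$ with
\begin{equation}\label{eq:points}
|w_k(x)-x|=1/k,\qquad|\lambda(w_k(x))|\le|\lambda(x)| .
\end{equation}
The set $\{w_k(x):k\ge2\}\subset B_x$ is positive, since it lies in $W$.

Define reachable vectors by $x_0=z$ and $x_{j+1}=w_2(x_j)/|w_2(x_j)|$. As $|w_2(x_j)|^2=5/4$, we have $|\lambda(x_{j+1})|\le\frac2{\sqrt5}|\lambda(x_j)|$, and so $\lambda(x_j)\to0$. By a diagonal argument, there is a subsequence along which $x_j\to x_*$ and $w_k(x_j)\to w_k^*$ for every $k$. From \eqref{eq:points} we get
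\[
x_*\in z^\perp,\qquad w_k^*\in B_{x_*}\cap z^\perp,\qquad|w_k^*-x_*|=1/k.
\]
All the products $\langle w_k(x_j),w_l(x_j)\rangle$ lie in the disc $|t-1|\le1/4$, where $t^p$ is continuous. Hence the set $\{w_k^*:k\ge2\}$ is positive. It lies in $z^\perp\cong\C^{n-1}$ and accumulates at the center $x_*$, contrary to the induction hypothesis.
\end{proof}

\subsection{Rational exponents}\label{ss:rational}
In this subsection $p=a/b$ is in lowest terms. The rank bound and the Wronskian argument below are adapted from Park \cite{Park}, who treats real sets. We need complex sets as well, and the intermediate statements will be used again in Section \ref{s:small}.

\begin{lemma}\label{l:rank}
Let $K$ be positive definite on a set $S$, and suppose that some pointwise power $K^m$, $m\in\N$, has finite rank. Then $K$ has finite rank. Moreover, for $A\subset S$ and $y\in S$, the function $K(\cdot,y)|_A$ is a linear combination of the functions $K(\cdot,y')|_A$, $y'\in A$.
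\end{lemma}

\begin{proof}
Write $K(x,y)=\langle v_x,v_y\rangle$ in a Hilbert space. Then $K^m$ is the Gram kernel of the vectors $v_x^{\otimes m}$. Tensor powers of linearly independent vectors are linearly independent, so the $v_x$ span a space of finite dimension. For the last claim, project $v_y$ orthogonally onto the span of $\{v_x:x\in A\}$.
\end{proof}

Let $A\subset B_z\subset\C^n$ be an infinite positive set. Since $K_p^b=\langle x,y\rangle^a$, the functions $g_y=K_p(\cdot,y)|_A$, $y\in A$, span a finite-dimensional space $\L$. Choose a basis $g_{y_1},\dots,g_{y_r}$, and lift each $x\in A$ to
\[
\tilde x=\big(x,g_{y_1}(x),\dots,g_{y_r}(x)\big)\in\C^n\times\C^r .
\]
Let $X$ be any irreducible component of positive dimension of the Zariski closure of the lifted set, let $\pi:X\to\C^n$ be the projection, and put $A_0=\{x\in A:\tilde x\in X\}$. The set $A_0$ is infinite and its lift is Zariski dense in $X$.

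We regard each element of $\L$ as a linear function of the last $r$ coordinates, and we write $x$ for the first $n$ coordinates. A polynomial identity in $x$ and elements of $\L$ which holds on $A_0$ then holds on $X$. In particular, $\langle x,z\rangle=1$ on $X$, and
\begin{equation}\label{eq:power}
g_y^b=\langle x,y\rangle^a\quad\text{on }X,\qquad y\in A .
\end{equation}

\begin{lemma}\label{l:curve}
Let $E$ be the span of $A_0$ and $e=\dim E$. The Zariski closure of $A_0$ in $\mathbb P(E)$ is irreducible. It contains an irreducible curve $\Gamma$, lying in no hyperplane of $\mathbb P(E)$, with a finite subset $Z\subset\Gamma$ such that:
\begin{enumerate}[(a)]
\item for every $y\in A_0$, the intersection multiplicity of $y^\perp$ and $\Gamma$ at any point of $\Gamma\setminus Z$ is divisible by $b$ and is at most $e-1$;
\item for all but finitely many $y\in A_0$, the hyperplane $y^\perp$ meets $\Gamma\setminus Z$.
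\end{enumerate}
\end{lemma}

\begin{proof}
The closure in question is that of $\pi(X)$, so it is irreducible. Any finite subset of an irreducible variety of positive dimension lies on an irreducible curve in it, by Bertini's theorem (see \cite{CP}). Take such a curve $C\subset X$ through the lifts of $e$ linearly independent points of $A_0$, and let $\Gamma$ be the closure of $\pi(C)$ in $\mathbb P(E)$. As $e\ge2$, this is a curve, and it lies in no hyperplane.

Choose a finite set $Z$ so that each point of $\Gamma\setminus Z$ has three properties: it is smooth; it is the image of a smooth point of $C$ at which $\pi|_C$ is a local biholomorphism; and the Wronskian of the $e$ coordinate functions of $\Gamma$ does not vanish there. The last condition excludes only finitely many points, because these functions are linearly independent, and it bounds all intersection multiplicities by $e-1$. By \eqref{eq:power}, $b\cdot\ord g_y=a\cdot\ord\langle x,y\rangle$ at the corresponding point of $C$. Since $a$ and $b$ are coprime, (a) follows.

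Distinct points of $A_0$ define distinct hyperplanes in $\mathbb P(E)$. These cut out distinct effective divisors of the same degree on the normalization of $\Gamma$. Only finitely many such divisors are supported over $Z$, which proves (b).
\end{proof}

Parts (a) and (b) together give $b\le e-1\le n-1$. We have thus proved the following.

\begin{proposition}\label{p:rat}
If $p$ is rational and $p\notin\Q_{n-1}$, then every positive subset of a ball $B_z\subset\C^n$ is finite.
\end{proposition}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Suppose that there are $p_j\in J$ and $S_j\subset\S^{n-1}$ such that $|S_j|\ge j$ and $|\langle x,y\rangle|^{p_j}$ is positive definite on $S_j$. We may assume that $p_j\to p\in J$. Cover the sphere by at most $\sqrt j$ caps of radius $\varepsilon_j$, where $\varepsilon_j\to0$. One of them contains at least $\sqrt j$ points of $S_j$, and after a rotation it is centered at a fixed point $z$. By central projection we obtain sets $A_j\subset B_z\subset\C^n$, positive for the exponent $p_j$, which shrink to $z$ and satisfy $|A_j|\to\infty$.

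As $p$ is not an integer, for large $j$ the coefficients $\binom{p_j}k$ and $\binom pk$ have the same sign for every $k$. The spaces $\H_\pm$ are then independent of $j$. These coefficients are uniformly bounded, so the maps $\phi^{(j)}_\pm$ associated with $p_j$ converge in norm to $\phi_\pm$, locally uniformly on $B_z$. By Lemma \ref{l:ext} there are contractions $T_j$ with $T_j\phi_+^{(j)}=\phi_-^{(j)}$ on $A_j$. Passing to a subsequence, we may assume that $T_j$ converges to a contraction $T$ in the weak operator topology.

For $h\in\H_-$, consider the holomorphic functions
\[
\psi_{j,h}=\big\langle T_j\phi^{(j)}_+-\phi^{(j)}_-,\,h\big\rangle,\qquad\psi_h=\big\langle T\phi_+-\phi_-,\,h\big\rangle .
\]
The functions $\psi_{j,h}$ vanish on $A_j$, are locally uniformly bounded, and converge pointwise to $\psi_h$. The convergence is therefore locally uniform, and $\psi_h(z)=0$. Thus $z\in V(T)$. The set $V(T)$ is positive for the exponent $p$, so $z$ is an isolated point of it by Propositions \ref{p:irr} and \ref{p:rat}.

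We now choose $h_1,\dots,h_{n-1}$ successively, so that $\psi_{h_i}$ does not vanish identically on any irreducible component of positive dimension of the germ $\{\psi_{h_1}=\dots=\psi_{h_{i-1}}=0\}$ at $z$. This is possible because there are finitely many such components and none of them lies in $V(T)$, so that each excludes only a proper linear subspace of vectors $h$. The dimension drops at every step, and hence the map $(\psi_{h_1},\dots,\psi_{h_{n-1}})$ has an isolated zero at $z$. By (A4), the number of zeros of $(\psi_{j,h_1},\dots,\psi_{j,h_{n-1}})$ in a fixed neighborhood of $z$ stays bounded as $j\to\infty$. This contradicts $|A_j|\to\infty$.
\end{proof}

\section{Exponents with small denominators}\label{s:small}

By Example \ref{ex:veronese}, the remaining parts of Theorem \ref{t:main} require more than positive definiteness, and we now make use of the function $\ell$ from \eqref{eq:ell}. Throughout this section $p=a/b$ is in lowest terms, $\mu$ is a minimizer on $\S^{d-1}$, and $S=\supp\mu$ is assumed to be infinite. We may suppose that $p>2$. Indeed, for $p<2$ we have $I_p(\mu)\ge I_2(\mu)\ge1/d$, and the value $1/d$ is attained by an orthonormal basis, so all inner products in $S$ equal $0$ or $\pm1$.

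Choose $z\in\S^{d-1}$ so that the set $A$ in \eqref{eq:central} is infinite, and let $\L$, $X$ and $A_0$ be as in Section \ref{ss:rational}. The lifted points are real, so $X$ is defined over $\R$ and its set of real points $X(\R)$ is Zariski dense. The kernel $|\langle x,y\rangle|^p$ is positive definite on the set of real multiples of points of $S$, and its $2b$-th power is a polynomial. By Lemma \ref{l:rank}, for \emph{every} $y\in S$ the function $g_y=|\langle\cdot,y\rangle|^p$ on $A$ belongs to $\L$. Its coefficients in the chosen basis are real and depend continuously on $y$. Therefore $g=\int g_y\,d\mu(y)$ also belongs to $\L$, and Lemma \ref{l:min} gives
\begin{equation}\label{eq:g}
g(x)=c\,|x|^p,\qquad x\in A .
\end{equation}

\subsection{Denominator \texorpdfstring{$d-1$}{d-1}}
We show that in this case the support would have to lie on a rational normal curve, as in Example \ref{ex:veronese}, and that this is incompatible with \eqref{eq:grad}.

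\begin{proof}[Proof of part \eqref{m2} of Theorem \ref{t:main}]
Let $b=d-1\ge2$, and take $\Gamma$ and $Z$ from Lemma \ref{l:curve}. Necessarily $e=d$. Identify hyperplanes with points by means of the bilinear form $x\cdot y=\sum x_iy_i$, and let $\Gamma^*$ be the curve of osculating hyperplanes of $\Gamma$, that is, the closure of the set of hyperplanes having contact of order $d-1$ at a point of $\Gamma\setminus Z$.

We recall the classical duality between $\Gamma$ and $\Gamma^*$. If $y(t)$ osculates $\Gamma$ at $x(t)$, then differentiation shows that $x^{(i)}\cdot y^{(j)}$ vanishes for $i+j\le d-2$ and is nonzero for $i+j=d-1$. Hence the irreducible curve $\Gamma^*$ lies in no hyperplane, and $x(t)$ is its osculating hyperplane at $y(t)$. In particular, all but finitely many $y\in\Gamma^*$ osculate $\Gamma$ at only one point and satisfy $y^\perp\cap Z=\emptyset$.

By Lemma \ref{l:curve}, all but finitely many points of $A_0$ lie on $\Gamma^*$. The Zariski closure of $A_0$ is irreducible and contains $\Gamma$, so $A_0\subset\Gamma=\Gamma^*$. By Lemma \ref{l:curve}(a), a hyperplane $y^\perp$ with $y\in A_0$ osculates $\Gamma$ at each intersection point outside $Z$. Thus for all but finitely many $y\in A_0$ it meets $\Gamma$ in a single point, with multiplicity $d-1$. So $\deg\Gamma=d-1$, and $\Gamma$ is a rational normal curve.

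Having infinitely many real points, $\Gamma$ has a parametrization $x(t)$ whose coordinates form a basis of the real polynomials of degree at most $b$. Let $\Theta\subset\R$ be the infinite set of those $t$ for which $x(t)$ is a multiple of a point of $S$. Since $\Gamma=\Gamma^*$, for each real $s$ the polynomial $\langle x(t),x(s)\rangle$ has the form $\pm(\alpha t+\beta)^b$ with $\alpha,\beta\in\R$.

We claim that $f_y(t)=\langle x(t),y\rangle$ has this form for every $y\in S$. By Lemma \ref{l:rank}, on $\Theta$ the function $|f_y|^p$ is a finite linear combination of functions $|\alpha t+\beta|^a$. On an infinite subset of $\Theta$ it therefore agrees with a polynomial $R$, and then $f_y^{2a}=R^{2b}$ identically. So every root of $f_y$ has multiplicity divisible by $b$, while $\deg f_y\le b$. This proves the claim, and consequently
\[
(b-1)(f_y')^2=b\,f_yf_y'',\qquad y\in S .
\]

Fix $t_0\in\Theta$, and rescale the parametrization so that $x_0=x(t_0)\in S$. Put
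\[
\kappa=\langle x'(t_0),x_0\rangle,\qquad v=x'(t_0)-\kappa x_0\ne0,\qquad w=\tfrac b{b-1}x''(t_0)-2\kappa x'(t_0)+\kappa^2x_0 .
\]
The last identity, evaluated at $t_0$, becomes
\[
\langle v,y\rangle^2=\langle x_0,y\rangle\langle w,y\rangle,\qquad y\in S .
\]
Taking $y=x_0$ gives $\langle w,x_0\rangle=0$. Pairing \eqref{eq:grad} at $x_0$ with $w$, we obtain
\[
\int|\langle x_0,y\rangle|^{p-2}\langle v,y\rangle^2\,d\mu(y)=c\,\langle x_0,w\rangle=0 .
\]
Thus $\langle x_0,y\rangle\langle v,y\rangle=0$ on $S$. The nonzero polynomial $\langle x_0,x(t)\rangle\langle v,x(t)\rangle$ then vanishes on the infinite set $\Theta$, a contradiction.
\end{proof}

\subsection{The range \texorpdfstring{$2<p\le3$}{2<p<=3}}
In this range the fourth derivative of $|t|^p$ is nonpositive away from $t=0$, whereas
\begin{equation}\label{eq:taylor}
(1+t^2)^{p/2}=1+\frac p2t^2+\frac{p(p-2)}8t^4+O(t^6)
\end{equation}
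has positive fourth derivative near $0$. This prevents degenerate zeros of $\ell$, provided the hyperplanes $y^\perp$, $y\in S$, do not interfere. The variety $X$ allows us to control them.

\begin{proof}[Proof of part \eqref{m3} of Theorem \ref{t:main}]
By part \eqref{m1} we may assume that $p=a/b$ is rational.

\emph{Case 1: $a$ is odd.} For $y\in S$ we have $g_y^{2b}=\langle x,y\rangle^{2a}$ on $X$. By irreducibility, $g_y^b=\pm\langle x,y\rangle^a$ on $X$, with a fixed sign. Since $g_y\ge0$ on $A_0$ and $a$ is odd, $\langle x,y\rangle$ does not take both signs on $A_0$. As $A_0$ is infinite, there are distinct and arbitrarily close $x,x'\in S$ such that
\[
\langle x,y\rangle\langle x',y\rangle\ge0\quad\text{for all }y\in S .
\]
Let $x_t=(1-t)x+tx'$ and $\varphi(t)=\ell(x_t)$. For each $y\in S$, the function $|\langle x_t,y\rangle|$ is affine on $[0,1]$. Because $0<p-2\le1$, the second derivative of its $p$-th power is concave there. If $x$ and $x'$ are close enough, the second derivative of $|x_t|^p$ is strictly convex on $[0,1]$, by \eqref{eq:taylor} applied at the midpoint. Hence $\varphi''$ is strictly concave on $[0,1]$.

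Now $\varphi\ge0$ on $\R$ and $\varphi(0)=\varphi(1)=0$, so $\varphi'(0)=\varphi'(1)=0$ and $\varphi''(0),\varphi''(1)\ge0$. Strict concavity gives $\varphi''>0$ on $(0,1)$, which contradicts $\varphi'(0)=\varphi'(1)$.

\smallskip
\emph{Case 2: $a$ is even.} Then $b$ is odd and $b\ge3$. The identities
\[
g_y^b=\langle x,y\rangle^a\quad(y\in S),\qquad g^b=c^b\Big(\sum x_i^2\Big)^{a/2}
\]
hold on $A$, the second by \eqref{eq:g}, and hence on $X$. Taking real $b$-th roots, we find that $g_y=|\langle x,y\rangle|^p$ and $g=c|x|^p$ on $X(\R)$. Therefore $\ell\circ\pi=0$ on $X(\R)$.

Since $X(\R)$ is Zariski dense, it contains a smooth point of $X$ at which $d\pi\ne0$. Through this point there passes a holomorphic disc $\gamma$ in $X$, real on the real axis, such that $x(t)=\pi(\gamma(t))$ is bounded and $x'(0)\ne0$. Put $x_0=x(0)$ and $v=x'(0)$. These vectors are linearly independent, because $\langle x(t),z\rangle=1$. As $\ell\ge0$ and $\ell(x(t))=0$ for real $t$, the Hessian of $\ell$ at $x_0$ satisfies
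\begin{equation}\label{eq:hess}
D^2\ell(x_0)(v,v)=0 .
\end{equation}

For $y\in S$, the holomorphic function $\langle x(t),y\rangle$ either vanishes identically or has only zeros of order divisible by $b$. It is therefore the $b$-th power of a holomorphic function on the disc, bounded uniformly in $y$. Cauchy's estimate yields $|\langle v,y\rangle|\le C|\langle x_0,y\rangle|^{1-1/b}$, and so, with a new constant,
\begin{equation}\label{eq:glaeser}
\langle v,y\rangle^2\le C\,|\langle x_0,y\rangle|,\qquad y\in S .
\end{equation}
By homogeneity, $x_0$ lies in the kernel of $D^2\ell(x_0)$. We may thus replace $v$ by its component orthogonal to $x_0$ and normalize both vectors, while keeping \eqref{eq:hess}, \eqref{eq:glaeser} and $\ell(x_0)=0$.

Write $\alpha=\langle x_0,y\rangle$ and $\beta=\langle v,y\rangle$. Then $\int|\alpha|^p\,d\mu=c$, and \eqref{eq:hess} says that $(p-1)\int|\alpha|^{p-2}\beta^2\,d\mu=c$. Using \eqref{eq:taylor}, we obtain
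\begin{equation}\label{eq:sum}
\ell(x_0+tv)+\ell(x_0-tv)=\int R_t\,d\mu-\frac{p(p-2)}4\,c\,t^4+O(t^6),
\end{equation}
where
\[
R_t=|\alpha+t\beta|^p+|\alpha-t\beta|^p-2|\alpha|^p-p(p-1)|\alpha|^{p-2}t^2\beta^2 .
\]
Let $t>0$. If $t|\beta|\le|\alpha|$, the binomial series shows that $R_t\le0$, since $\binom p{2k}\le0$ for all $k\ge2$. If $|\alpha|<t|\beta|$, then \eqref{eq:glaeser} gives $|\beta|\le Ct$, and so $R_t\le2^{p+1}(t|\beta|)^p\le2^{p+1}C^pt^{2p}$. As $2p>4$, the right side of \eqref{eq:sum} is negative for small $t$. This contradicts $\ell\ge0$.
\end{proof}

\subsection{The remaining exponents}

\begin{proof}[Proof of part \eqref{m4} of Theorem \ref{t:main}]
Again we may assume that $p=a/b$. Finitely many caps of the form used in \eqref{eq:central} cover the sphere. It thus suffices to show that $A$ is not Zariski dense in the affine hyperplane $H=\{x\in\C^d:\langle x,z\rangle=1\}$. Suppose that it is, and choose the component $X$ so that $A_0$ is dense in $H$.

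By \eqref{eq:power} for $y_1,\dots,y_r$, the map $\pi:X\to H$ is finite, and hence onto. Away from the hyperplanes $y_i^\perp$, the variety $X$ is locally a union of graphs of holomorphic maps. Take $y\in A_0\setminus\{z,y_1,\dots,y_r\}$ and a point of $H\cap y^\perp$ lying on no $y_i^\perp$. Near this point \eqref{eq:power} expresses $\langle x,y\rangle^a$ as the $b$-th power of a holomorphic function on $H$, which forces $b=1$.

All elements of $\L$ are then polynomials in $x$. By \eqref{eq:g} and density, $g(z+u)^2=c^2(1+u\cdot u)^p$ identically in $u\in z^\perp$. The polynomial $1+u\cdot u$ is nonconstant and square-free, so $p$ is even, contrary to the hypothesis.
\end{proof}

\section{Uniqueness of the 600-cell}\label{s:600}

We use the variable $s=\langle x,y\rangle^2$, and we write $I_f$ for the energy on $\S^3$ with kernel $f(s)$. Let $\mu_{600}$ be the uniform measure on the vertices of the $600$-cell, which form a spherical $11$-design. On pairs of vertices, $s$ takes the values
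\[
s_1=0,\qquad s_2=\frac{3-\sqrt5}8,\qquad s_3=\frac14,\qquad s_4=\frac{3+\sqrt5}8,\qquad s_5=1 .
\]
Let $f(s)=s^{p/2}$ with $8<p<10$. Denote by $H$ the polynomial of degree at most $7$ which agrees with $f$ at all five nodes and whose derivative agrees with $f'$ at $s_2,s_3,s_4$. We rely on the following result of \cite[Section 4]{BGMPV}, whose proof there is computer assisted: there is a polynomial $h$, positive definite on $\S^3$, such that
\begin{equation}\label{eq:h}
h\le H\ \text{ on }[0,1],\qquad I_h(\sigma)=I_p(\mu_{600}).
\end{equation}
No strict positivity of the coefficients of $h$ is needed below.

\begin{proof}[Proof of Theorem \ref{t:600}]
Let $\mu$ be a minimizer, regarded as a centrally symmetric measure on $\S^3$. Since $f^{(8)}<0$ on $(0,1)$, the remainder formula
\[
f(s)-H(s)=\frac{f^{(8)}(\xi)}{8!}\,s(s-1)\prod_{i=2}^4(s-s_i)^2
\]
shows that $f>H\ge h$ on $[0,1]$ away from the nodes. By \eqref{eq:h}, equality holds throughout the chain $I_p(\mu)\ge I_h(\mu)\ge I_h(\sigma)=I_p(\mu_{600})$. Hence $\langle x,y\rangle^2\in\{s_1,\dots,s_5\}$ for all $x,y\in\supp\mu$.

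Let $L$ be the polynomial of degree at most $4$ interpolating $f$ at the nodes. By Newton's formula, $L$ is a linear combination of the products $\omega_j=\prod_{i\le j}(s-s_i)$, $1\le j\le4$. The coefficients are positive, because the first four derivatives of $f$ are positive on $(0,1)$.

The Gegenbauer polynomials for $\S^3$ are the Chebyshev polynomials $U_k$ of the second kind in the variable $\langle x,y\rangle$. We have
\[
U_2=4(s-s_3),\qquad U_4=16(s-s_2)(s-s_4).
\]
Thus $s-s_3$ and $(s-s_2)(s-s_4)$ are positive definite, and so are $s-s_1$ and $s-s_2$, which differ from $s-s_3$ by positive constants. Each $\omega_j$ is a product of some of these four functions. It is therefore a nonnegative combination of $U_0,U_2,\dots,U_{2j}$, in which $U_{2j}$ has a positive coefficient. It follows that $L=\sum_{j=0}^4\lambda_jU_{2j}$ with $\lambda_1,\dots,\lambda_4>0$.

Since $L=f$ at the nodes,
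\[
\lambda_0=I_L(\mu_{600})=I_p(\mu_{600})=I_p(\mu)=I_L(\mu)=\lambda_0+\sum_{j=1}^4\lambda_jI_{U_{2j}}(\mu).
\]
All the terms $I_{U_{2j}}(\mu)$ are nonnegative, so they vanish. By the addition formula, $\mu$ and $\sigma$ give the same integral to every even polynomial of degree at most $8$.

Fix $x\in\supp\mu$, and apply this to the five Lagrange basis polynomials for the nodes, evaluated at $\langle x,y\rangle^2$. We find that $\mu\{y:\langle x,y\rangle^2=s_i\}$ has the same value as for $\mu_{600}$ and a vertex of the $600$-cell. In particular, $\mu(\{x,-x\})=1/60$. So $\mu$ is the uniform measure on $120$ points having the distance distribution of the $600$-cell. The strength of a design depends only on its distance distribution, and hence these points form a spherical $11$-design. By the theorem of Boyvalenkov and Danev \cite{BD}, the only $11$-design of $120$ points on $\S^3$ is the $600$-cell.
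\end{proof}

\section{Further remarks}\label{s:remarks}

Apart from the cases covered by tight designs and the $600$-cell, Conjecture \ref{conj} remains open for $p=a/b>3$, $p\notin2\N$, with $b\le d-2$. The odd integers $p\ge5$ show the difficulty most clearly. For them the kernel is a positive definite polynomial on every small cap, so Section \ref{s:finite} gives no information, and the coefficient $\binom p4$ has the wrong sign for the argument of Section \ref{s:small}.

The bound $N(d,J)$ comes from compactness and is not effective. It would be interesting to have an explicit bound, and to know whether the number of atoms of a minimizer stays bounded as $p$ approaches a point of $\Q_{d-1}$.

Finally, Propositions \ref{p:irr} and \ref{p:rat} can be read as a statement in K\"ahler geometry. Suppose that $M\subset\mathbb{CP}^{n-1}$ is a complex submanifold of positive dimension, and that $p$ times its induced metric is locally induced by a holomorphic map to $\mathbb{CP}^\infty$. By Calabi's criterion \cite{Calabi}, small pieces of $M$ are then positive sets, and hence $p\in\Q_{n-1}$. For targets of finite dimension, questions of this type are studied in \cite{CDY}.

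\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{BF} J. J. Benedetto and M. Fickus, Finite normalized tight frames, \emph{Adv. Comput. Math.} 18 (2003), 357--385.

\bibitem{BGMPV2} D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk, Energy on spheres and discreteness of minimizing measures, \emph{J. Funct. Anal.} 280 (2021), 108995; arXiv:1908.10354.

\bibitem{BGMPV} D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk, Optimal measures for $p$-frame energies on spheres, \emph{Rev. Mat. Iberoam.} 38 (2022), 1129--1160; arXiv:1908.00885.

\bibitem{Bjorck} G. Bj\"orck, Distributions of positive mass, which maximize a certain generalized energy integral, \emph{Ark. Mat.} 3 (1956), 255--269.

\bibitem{BD} P. Boyvalenkov and D. Danev, Uniqueness of the 120-point spherical 11-design in four dimensions, \emph{Arch. Math.} 77 (2001), 360--368.

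\bibitem{Calabi} E. Calabi, Isometric imbedding of complex manifolds, \emph{Ann. of Math.} 58 (1953), 1--23.

\bibitem{CFP} J. A. Carrillo, A. Figalli and F. S. Patacchini, Geometry of minimizers for the interaction energy with mildly repulsive potentials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1299--1308.

\bibitem{CP} F. Charles and B. Poonen, Bertini irreducibility theorems over finite fields, \emph{J. Amer. Math. Soc.} 29 (2016), 81--94.

\bibitem{CDY} X. Cheng, A. J. Di Scala and Y. Yuan, K\"ahler submanifolds and the Umehara algebra, \emph{Internat. J. Math.} 28 (2017), 1750027.

\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{EO} M. Ehler and K. A. Okoudjou, Minimization of the probabilistic $p$-frame potential, \emph{J. Statist. Plann. Inference} 142 (2012), 645--659.

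\bibitem{FH} C. H. FitzGerald and R. A. Horn, On fractional Hadamard powers of positive definite matrices, \emph{J. Math. Anal. Appl.} 61 (1977), 633--642.

\bibitem{Jain} T. Jain, Hadamard powers of rank two, doubly nonnegative matrices, arXiv:2004.03909.

\bibitem{Park} J. Park, Finite-rank rigidity and Nash-curve discreteness for correlation potentials, arXiv:2610.40475 (2026).

\bibitem{Sid} V. M. Sidel'nikov, New estimates for the closest packing of spheres in $n$-dimensional Euclidean space, \emph{Mat. Sb.} 95 (1974), 148--158.

\bibitem{Welch} L. R. Welch, Lower bounds on the maximum cross correlation of signals, \emph{IEEE Trans. Inform. Theory} 20 (1974), 397--399.

\end{thebibliography}

\end{document}
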